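\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Zs}{\mathcal{Z}_{sym}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Corep}{Corep}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Br}{Br}
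\DeclareMathOperator{\FP}{FPdim}

\begin{document}

\title{Braidings on finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the scheme of braidings on an arbitrary finite tensor category in characteristic zero. It is a finite disjoint union of affine spaces, each consisting of bilinear forms on an odd object of the symmetric center. We prove that there are only finitely many braidings up to tensor autoequivalence, which extends the rigidity of braidings from fusion categories to all finite tensor categories. We also solve the quantization problem for infinitesimal $R$-matrices of finite dimensional Hopf algebras and describe the tensor subcategories of a finite braided tensor category.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. By a tensor category we mean a finite tensor category over $k$, and Hopf algebras over $k$ have finite dimension.

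A fusion category carries finitely many braidings. This is a form of Ocneanu rigidity \cite{ENO05}. For semisimple Hopf algebras it goes back to Radford \cite{R91}, and the braidings can be listed in terms of the Drinfeld center \cite{N19}. Without semisimplicity the statement fails, since the $R$-matrices of Sweedler's algebra form a line \cite{R93}. Braidings of non-semisimple categories have been computed for particular families \cite{PvO99, Ne04}. Bontea and Nikshych \cite{BN17} treated all pointed categories with a fiber functor. There a braiding consists of a bicharacter and a bilinear form on an odd object of the symmetric center, and only the alternating part of the form matters up to equivalence.

For a general tensor category only first order information seems to be available. Faitg, Gainutdinov and Schweigert \cite{FGS24} expressed the dimension of the tangent space to the variety of braidings through relative $\Ext$ groups. Ardizzoni, Bottegoni, Sciandra and Weber \cite{ABSW23} studied the tangent vectors under the name of infinitesimal $R$-matrices. They posed the \emph{quantization problem}: is each of them the linear term of an $R$-matrix over $k[[\hbar]]$? Examples are worked out in \cite{ABSW23, BRS24}. Quantizations that require a symmetry hypothesis and allow the associator to deform are constructed in \cite{ERSW25}. To our knowledge, it was not known whether the scheme of braidings is reduced, or whether a tensor category can have infinitely many inequivalent braidings.

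We answer these questions for every tensor category $\C$. Let $\Br(\C)$ be the affine scheme of braidings of $\C$, and let $\C_s$ be the tensor subcategory generated by the simple objects. In general $\C_s$ is not semisimple.

\begin{theorem}\label{Thm1}
The scheme $\Br(\C)$ is a finite disjoint union of affine spaces. Two braidings lie in the same component if and only if they agree on all pairs of simple objects. For each braiding $c$ there is a canonical odd object $V$ of the symmetric center of $(\C,c)$ such that the component of $c$ is isomorphic to $\Hom(V\ot V,\one)$, via an exponential map
\[
r\mapsto c\circ\exp(t^r).
\]
\end{theorem}

The object $V$ is constructed in Section~\ref{Der}, and the nilpotent operator $t^r$ is given by \eqref{tr}.

Given $c$, let $0\to\one\to E\to U\to 0$ be the largest extension such that $E$ has socle $\one$ and $U$ is a semisimple object of the symmetric center. It depends only on the component of $c$. The squared braiding of $E\ot E$ defines an alternating form $\omega_c:U\ot U\to\one$.

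\begin{theorem}\label{Thm2}
A tensor category $\C$ has finitely many braidings up to tensor autoequivalence. More precisely, braidings $c$ and $c'$ are conjugate under the identity component of $\Aut(\C)$ if and only if they agree on simple objects and $\omega_c$ is congruent to $\omega_{c'}$.
\end{theorem}

Both proofs use the following structure theorem.

\begin{theorem}\label{Thm3}
Let $\C$ be a braided tensor category and let $V$ be as in Theorem~\ref{Thm1}. There is an order preserving bijection $N\mapsto\C_N$ between subobjects of $V$ and tensor subcategories of $\C$ containing all simple objects. One has
\[
\FP(\C_N)=2^{\FP(N)}\,\FP(\C_s).
\]
\end{theorem}

It follows that the quantization problem has a positive solution for all finite dimensional Hopf algebras. Moreover, a Hopf algebra has finitely many $R$-matrices as soon as it is factorizable or its dimension is not divisible by $4$, see Corollary~\ref{Hopf}.

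The method comes from \cite{BN17}. In Section~4 of that paper the axiom of an $r$-form is applied to a group-like and a skew-primitive element, in both orders. This forces the space of skew-primitive elements into the odd part of the symmetric center. A general tensor category has no such elements, but the same comparison works for derivations of the identity functor (Lemma~\ref{key}). The form $\omega_c$ is taken from \cite[Section 7]{BN17}, where it is shown to be an invariant of a pointed category. The other close predecessor is the classification by Etingof and Gelaki \cite{EG08} of braided categories whose simple objects centralize each other. We use neither that classification nor any classification of Hopf algebras.

Section~\ref{Prelim} collects the results that we quote. In Section~\ref{Der} we introduce the universal derivation. Theorems~\ref{Thm3}, \ref{Thm1} and~\ref{Thm2} are proved, in this order, in Sections~\ref{Sub}, \ref{Scheme} and~\ref{Equiv}. Section~\ref{Appl} gives applications and examples.

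\section{Preliminaries}\label{Prelim}

\subsection{Frobenius--Perron dimensions}
Our reference for tensor categories is \cite{EGNO15}. Tensor subcategories are full and closed under subquotients. If $F:\C\to\D$ is a surjective tensor functor and $I$ is its right or left adjoint, then by \cite[Lemma 6.2.4]{EGNO15}
\begin{equation}\label{adjoint}
\FP(I(\one))=\FP(\C)/\FP(\D).
\end{equation}
For a tensor subcategory $\D\subset\C$ the ratio $\FP(\C)/\FP(\D)$ is an algebraic integer. It is at least $1$, with equality only if $\D=\C$ \cite[Sections 6.3, 7.17]{EGNO15}.

\subsection{Centralizers and the symmetric center}
Let $(\C,c)$ be a braided tensor category. The reverse braiding is $\bar c_{X,Y}=c_{Y,X}^{-1}$. Objects $X$ and $Y$ \emph{centralize} each other if $c_{X,Y}=\bar c_{X,Y}$. We write $\D'$ for the centralizer of a tensor subcategory $\D$. Objects of the symmetric center $\Zs(\C)=\C'$ are called \emph{transparent}. Shimizu \cite[Section 4]{Sh19} proved that
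\begin{equation}\label{double}
\D''=\D\vee\Zs(\C),
\end{equation}
where $\vee$ denotes the generated tensor subcategory.

By Deligne's theorem \cite{De02}, a symmetric tensor category is a representation category of a finite supergroup. In particular, it has a symmetric fiber functor to superspaces, and its semisimple objects form a fusion subcategory $\Rep(G,z)$, where $G$ is a finite group. Let $\T$ denote this fusion subcategory of $\Zs(\C)$. A transparent object is \emph{even} or \emph{odd} if its superspace is purely even or purely odd. Every simple object of $\T$ is one or the other.

\begin{lemma}\label{parity}
An object of $\C$ whose composition factors are all odd is semisimple.
\end{lemma}

\begin{proof}
Objects whose composition factors are all even form a tensor subcategory $\B_+$. Its semisimple objects form a transparent Tannakian subcategory $\Rep(G_+)$. The de-equivariantization of $\B_+$ is a tensor category whose only simple object is $\one$. It is trivial, since $\Ext^1(\one,\one)=0$ in characteristic zero \cite[Theorem 4.4.1]{EGNO15}. Thus $\B_+=\Rep(G_+)$. If the factors of $X$ are odd and $T$ is one of them, then $T\ot X\in\B_+$. Hence $X$ embeds in the object $T^*\ot T\ot X$ of $\T$.
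\end{proof}

For an odd object $N$ let $\Lambda(N)$ be its symmetric algebra in $\Zs(\C)$, with $N$ primitive. The underlying Hopf superalgebra is an exterior algebra. So $\FP(\Lambda(N))=2^{\FP(N)}$ and $\Lambda(N)^*\cong\Lambda(N^*)$.

\begin{lemma}\label{exterior}
Let $P$ be a transparent primitive subobject of a Hopf algebra in $\C$. Then $P$ is odd and the subalgebra generated by $P$ is $\Lambda(P)$.
\end{lemma}

\begin{proof}
This subalgebra is a transparent Hopf subalgebra, so the fiber functor takes it to a finite dimensional Hopf superalgebra. A non-zero even primitive element would generate a polynomial ring. Therefore $P$ is odd, and the anticommutators of its elements, being even and primitive, vanish. The resulting Hopf algebra map from $\Lambda(P)$ is injective on primitive elements, hence injective.
\end{proof}

\subsection{The coend}\label{coend}
We recall some facts from \cite{Ma93, Ly95, Sh19}. The coend $L=\int^X X^*\ot X$ comes with a natural transformation $\delta_X:X\to X\ot L$. Every natural transformation $\eta_X:X\to X\ot M$ is obtained from $\delta$ by a unique morphism $L\to M$. We call the image of this morphism the \emph{support} of $\eta$. If the support is $M$, then a morphism $f:M\ot Y\to Z$ is determined by the composites $(\id_X\ot f)(\eta_X\ot\id_Y)$, $X\in\C$.

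The object $L$ is a Hopf algebra in $\C$. Each $\delta_X$ is a coaction, and the product $m$ is defined by
\begin{equation}\label{product}
\delta_{X\ot Y}=(\id_{X\ot Y}\ot m)(\id_X\ot c_{L,Y}\ot\id_L)(\delta_X\ot\delta_Y).
\end{equation}
Augmentation ideals are marked by a superscript $+$. For a tensor subcategory $\D$, the image $L_\D\subset L$ of the coend of $\D$ is a Hopf subalgebra. Write $\C^Q$ for the tensor category of right comodules over a Hopf algebra $Q$ in $\C$. Letting $L$ coact on the second factor of $X\ot Y$ gives an equivalence of abelian categories $\C\boxtimes\C\cong\C^L$.

The dual Hopf algebra $A=L^*$ acts naturally on all objects of $\C$, and only the zero subobject of $A$ annihilates all of them. Since Loewy lengths in $\C$ are bounded, the ideal of $A$ annihilating all simple objects is nilpotent.

Finally, let $c'$ be any braiding of $\C$. There are morphisms $a_Y:L\ot Y\to Y$, natural in $Y$, such that
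\begin{equation}\label{action}
c_{Y,X}\,c'_{X,Y}=(\id_X\ot a_Y)(\delta_X\ot\id_Y).
\end{equation}
By \eqref{product}, the hexagon axiom for $c'_{X\ot X',Y}$ says that $a_Y$ is an action of $L$.

\subsection{Braidings and autoequivalences in families}\label{families}
Write $\C$ as the category of modules over a basic algebra $R$. The tensor product is given by an $(R,R\ot R)$-bimodule. For a commutative $k$-algebra $K$, extension of scalars makes the category $\C_K$ of $R\ot K$-modules monoidal. Let $\Br(\C)(K)$ be the set of braidings of $\C_K$. Let $\G(K)$ be the group of pairs $(\varphi,J)$, where $\varphi$ is a $K$-algebra automorphism of $R\ot K$ and $J$ is a monoidal structure on the functor of twisting by $\varphi$.

Braidings and monoidal structures are bimodule isomorphisms subject to polynomial equations. So $\Br(\C)$ is an affine scheme of finite type, and $\G$ is an affine algebraic group acting on it. The algebraic group $\Aut(\C)$ of \cite{DEN18} is a quotient of $\G$, and the identity components of the two groups have the same orbits on $\Br(\C)$. The identity component $\G^\circ$ fixes the isomorphism classes of simple objects.

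Let $k[h]$ denote the ring of dual numbers, $h^2=0$. Suppose that $F:\C\to\C_{k[h]}$ is an exact monoidal functor with values in $k[h]$-flat objects which reduces to the identity modulo $h$. The bimodule $F(R)$ is free of rank one over $R\ot k[h]$, so $F$ is isomorphic to twisting by an automorphism $\varphi\equiv\id$. Thus $F$ defines an element of the Lie algebra of $\G$.

\section{Derivations of a braided tensor category}\label{Der}

Let $(\C,c)$ be a braided tensor category. A natural transformation $\eta_X:X\to X\ot M$ can be applied to either factor of $X\ot Y$. This gives two morphisms $X\ot Y\to X\ot Y\ot M$,
\[
\eta^{(1)}_{X,Y}=(\id_X\ot c_{M,Y})(\eta_X\ot\id_Y),\qquad
\eta^{(2)}_{X,Y}=\id_X\ot\eta_Y.
\]

\begin{lemma}\label{key}
Let $\eta$ have support $M$ and let $Y\in\C$.
\begin{enumerate}
\item[(i)] One has $(c_{X,Y}\ot\id_M)\,\eta^{(1)}_{X,Y}=\eta^{(2)}_{Y,X}\,c_{X,Y}$ for all $X$.
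\item[(ii)] One has $(c_{Y,X}\ot\id_M)\,\eta^{(2)}_{Y,X}=\eta^{(1)}_{X,Y}\,c_{Y,X}$ for all $X$ if and only if $M$ centralizes $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (i) are equal to $c_{X\ot M,Y}(\eta_X\ot\id_Y)$. The two sides of (ii) are
\[
(\id_X\ot c_{Y,M}^{-1})(\eta_X\ot\id_Y)\,c_{Y,X}
\quad\text{and}\quad
(\id_X\ot c_{M,Y})(\eta_X\ot\id_Y)\,c_{Y,X}.
\]
As $M$ is the support of $\eta$, they agree for all $X$ exactly when $c_{Y,M}^{-1}=c_{M,Y}$.
\end{proof}

Related identities for infinitesimal braidings appear in \cite{ABSW23, ERSW25}.

\begin{definition}
A \emph{derivation} of $\C$ is a natural transformation $\eta_X:X\to X\ot M$ such that $\eta_{X\ot Y}=\eta^{(1)}_{X,Y}+\eta^{(2)}_{X,Y}$ for all $X,Y$.
\end{definition}

By \eqref{product}, derivations correspond to morphisms $L\to M$ vanishing on $\one$ and on $(L^+)^2$. Hence there is a universal derivation
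\[
\partial_X:X\to X\ot V,\qquad V=L^+/(L^+)^2.
\]

\begin{proposition}\label{V}
The object $V$ is transparent, odd and semisimple. There is a Hopf algebra surjection $L\to\Lambda(V)$ whose degree one component corresponds to $\partial$. The derivation $\partial$ vanishes on $\C_s$.
\end{proposition}

\begin{proof}
Naturality of $\partial$ with respect to $c_{Y,X}$ reads
\[
(c_{Y,X}\ot\id_V)\bigl(\partial^{(1)}_{Y,X}+\partial^{(2)}_{Y,X}\bigr)
=\bigl(\partial^{(1)}_{X,Y}+\partial^{(2)}_{X,Y}\bigr)\,c_{Y,X}.
\]
The first term on the left cancels the second term on the right by Lemma~\ref{key}(i). By Lemma~\ref{key}(ii), $V$ centralizes every $Y$.

The dual $V^*$ is the object of primitives of $A$. By Lemmas~\ref{exterior} and~\ref{parity} it is odd and semisimple, and it generates $\Lambda(V^*)\subset A$. Dualizing gives the required surjection. The nilpotent ideal $\Lambda(V^*)^+$ annihilates every simple object. So $\partial$ vanishes on simple objects, and therefore on $\C_s$.
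\end{proof}

\begin{remark}\label{sameV}
The definition of a derivation with values in $M$ involves only $c_{M,-}$. Since universal derivations have transparent targets, the pair $(V,\partial)$ is the same for $c$ and $\bar c$. Since their targets are semisimple, it is also the same for $c$ and for any braiding that agrees with $c$ whenever the first argument is simple.
\end{remark}

\section{Subcategories containing all simple objects (Proof of Theorem~\ref{Thm3})}\label{Sub}

\subsection{Quotients of the coend}
For a quotient Hopf algebra $Q$ of $L$, let $\K(Q)\subset\C$ be the tensor subcategory of objects on which $Q$ coacts trivially. The dimension count below is of the kind used in \cite[Section 5]{Sh19}.

\begin{proposition}\label{quotients}
The map $Q\mapsto\K(Q)$ is an order reversing bijection between quotient Hopf algebras of $L$ and tensor subcategories of $\C$. The object $Q$ centralizes $\K(Q)$, and
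\begin{equation}\label{index}
\FP(\C)=\FP(\K(Q))\,\FP(Q).
\end{equation}
\end{proposition}

\begin{proof}
Applying \eqref{adjoint} to the forgetful functor gives $\FP(\C^Q)=\FP(\C)\FP(Q)$. The functor $\C^L\to\C^Q$ is surjective, because a $Q$-comodule $M$ embeds in the quotient $M\ot Q$ of $M\ot L$. So its right adjoint $I$ satisfies $\FP(I(\one))=\FP(L)/\FP(Q)$.

Let $X_i$ be the simple objects of $\C$, with projective covers $P_i$, and let $\overline{P}_j$ be the largest quotient of $P_j$ in $\K(Q)$. It is the projective cover of $X_j$ in $\K(Q)$ if $X_j\in\K(Q)$, and is zero otherwise. A morphism from $P_j$ to a trivial $Q$-comodule is colinear if and only if it factors through $\overline{P}_j$. Hence the multiplicity of $X_i\boxtimes X_j$ in $I(\one)$ is
\[
\dim\Hom_{\C^Q}(P_i\ot P_j,\one)=\dim\Hom_\C(\overline{P}_j,{}^*P_i)=[\overline{P}_j:{}^*X_i].
\]
Summing over $i$ and $j$, we get $\FP(I(\one))=\FP(\K(Q))$. For $Q=\one$ this says that $\FP(L)=\FP(\C)$, and \eqref{index} follows.

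Now let $\D$ be a tensor subcategory. Put $Q_\D=L/LL_\D^+$ and let $\eta_X:X\to X\ot Q_\D$ be induced by $\delta$. For $Y\in\D$ we have $\eta_{X\ot Y}=\eta^{(1)}_{X,Y}$. Naturality with respect to $c_{X,Y}$ and Lemma~\ref{key}(i) give $\eta_{Y\ot X}=\eta^{(2)}_{Y,X}$. This means that $L_\D^+L\subset LL_\D^+$, so $LL_\D^+$ is a Hopf ideal. Naturality with respect to $c_{Y,X}$ and Lemma~\ref{key}(ii) then show that $Q_\D$ centralizes $\D$.

Restriction from $L$-modules to $L_\D$-modules in $\C$ is a surjective tensor functor, and its left adjoint sends $\one$ to $Q_\D$. By \eqref{adjoint}, $\FP(Q_\D)=\FP(L)/\FP(L_\D)$. As $L_\D$ is a quotient of the coend of $\D$, formula \eqref{index} gives
\[
\FP(\K(Q_\D))=\FP(L_\D)\le\FP(\D).
\]
But $\D\subset\K(Q_\D)$, so $\D=\K(Q_\D)$. Finally, any $Q$ with $\D\subset\K(Q)$ is a quotient of $Q_\D$, and by \eqref{index} it equals $Q_\D$ when $\D=\K(Q)$.
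\end{proof}

\subsection{Proof of Theorem~\ref{Thm3}}

\begin{lemma}\label{simple}
A simple object that centralizes all simple objects is transparent.
\end{lemma}

\begin{proof}
Such an object belongs to the fusion category $\D=\Rep(G,z)$ of semisimple objects of $\Zs(\C_s)$. The algebra $L_\D$ is a quotient of the algebra of functions on $G$, so $(L_\D^+)^2=L_\D^+$. Consider the actions \eqref{action} for $c'=c$. The ideal $L_\D^+$ annihilates all simple objects, so by naturality it acts nilpotently on every object. Being idempotent, it acts by zero. This says that $\D$ is transparent.
\end{proof}

\begin{proposition}\label{Qs}
The quotient of $L$ corresponding to $\C_s$ is $\Lambda(V)$.
\end{proposition}

\begin{proof}
Denote this quotient by $Q$, and let $P$ be its object of primitives. Since $Q$ centralizes $\C_s$, the composition factors of $P$ are transparent by Lemma~\ref{simple}.

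The augmentation ideal $\mathfrak m$ of $Q^*\subset A$ annihilates all simple objects, so $\mathfrak m^n=0$ for some $n$. Dually, the iterated reduced coproduct $Q^+\to(Q^+)^{\ot n}$ is zero. Its composite with the multiplication $P^{\ot n}\to Q^+$ is the braided symmetrizer of $P^{\ot n}$. By naturality, the symmetrizer vanishes on $T^{\ot n}$ for every composition factor $T$ of $P$. This is impossible for even $T$. By Lemma~\ref{parity}, $P$ is semisimple, and hence transparent.

By Lemma~\ref{exterior}, $Q$ contains $\Lambda(P)$. The graded Hopf algebra $\bigoplus_j\mathfrak m^j/\mathfrak m^{j+1}$ is generated by the primitive subobject $\mathfrak m/\mathfrak m^2=P^*$, so by the same lemma it is $\Lambda(P^*)$. Thus $\FP(Q)=2^{\FP(P)}$ and $Q=\Lambda(P)$.

In particular, $P\cong Q^+/(Q^+)^2$ is a quotient of $V$. On the other hand, $\Lambda(V)$ coacts trivially on $\C_s$ by Proposition~\ref{V}, so it is a quotient of $Q$. Comparing dimensions gives $Q=\Lambda(V)$.
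\end{proof}

By Propositions~\ref{quotients} and~\ref{Qs}, tensor subcategories containing $\C_s$ correspond to quotient Hopf algebras of $\Lambda(V)$. By Lemma~\ref{exterior}, these are the algebras $\Lambda(V/N)$ with $N\subset V$. The dual of $\Lambda(V/N)$ is generated by $(V/N)^*$, so the corresponding subcategory is
\begin{equation}\label{CN}
\C_N=\{X\in\C\mid \partial_X(X)\subset X\ot N\}.
\end{equation}
The dimension formula follows from \eqref{index}, and Theorem~\ref{Thm3} is proved.

\section{The scheme of braidings (Proof of Theorem~\ref{Thm1})}\label{Scheme}

Fix a braiding $c$ of $\C$. For $r:V\ot V\to\one$ define $e^r_Y:V\ot Y\to Y$ and an endomorphism $t^r_{X,Y}$ of $X\ot Y$ by
\begin{equation}\label{tr}
e^r_Y=(\id_Y\ot r)(c_{V,Y}\ot\id_V)(\id_V\ot\partial_Y),\qquad
t^r_{X,Y}=(\id_X\ot e^r_Y)(\partial_X\ot\id_Y).
\end{equation}
In other words, $t^r_{X,Y}$ is the action on $X\ot Y$ of $r$, viewed as a morphism from $\one$ to $V^*\ot V^*\subset\Lambda(V^*)^{\ot2}$. The linear map $r\mapsto t^r$ is injective, since $\partial$ has support $V$.

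\begin{lemma}\label{e}
Let $e_Y:V\ot Y\to Y$ be natural in $Y$ and satisfy
\begin{equation}\label{Leibniz}
e_{Y\ot Z}=e_Y\ot\id_Z+(\id_Y\ot e_Z)(c_{V,Y}\ot\id_Z).
\end{equation}
Then $e=e^r$ for some $r$.
\end{lemma}

\begin{proof}
Moving the transparent object $V$ across $Y$ and dualizing turns $e$ into a derivation $Y\to Y\ot V^*$. It is obtained from $\partial$ by a morphism $V\to V^*$, which gives $r$.
\end{proof}

\begin{proposition}\label{exp}
The formula $c^r=c\circ\exp(t^r)$ defines a closed embedding
\[
\Hom(V\ot V,\one)\to\Br(\C).
\]
One has $c^r_{X,Y}=c_{X,Y}$ if $X$ or $Y$ is simple.
\end{proposition}

\begin{proof}
The transparent commutative algebra $\Lambda(V^*)^{\ot3}$ acts on $X\ot Y\ot Z$. Let $t_{ij}$ be the action of $r$ placed in the factors $i$ and $j$. These operators commute, and they are nilpotent of order at most $\FP(V)+1$. Since $\partial$ is a derivation,
\[
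t^r_{X,Y\ot Z}=t_{12}+t_{13},\qquad t^r_{X\ot Y,Z}=t_{13}+t_{23}.
\]
By Lemma~\ref{key},
\begin{align*}
(c_{X,Y}\ot\id_Z)\,t_{13}&=(\id_Y\ot t^r_{X,Z})(c_{X,Y}\ot\id_Z),\\
(\id_X\ot c_{Y,Z})\,t_{13}&=(t^r_{X,Z}\ot\id_Y)(\id_X\ot c_{Y,Z}).
\end{align*}
Therefore
\[
c^r_{X,Y\ot Z}=(\id\ot c_{X,Z})(c_{X,Y}\ot\id)\exp(t_{13})\exp(t_{12})
=(\id\ot c^r_{X,Z})(c^r_{X,Y}\ot\id),
\]
and the other hexagon is checked in the same way. The map $r\mapsto c^r$ is polynomial. The truncated logarithm provides a polynomial left inverse, so it is a closed embedding. The last assertion holds because $\partial$ vanishes on simple objects.
\end{proof}

Let $c'$ be another braiding and put $\rho_{X,Y}=c_{X,Y}^{-1}c'_{X,Y}$. For the rest of this section, $L$ carries the product defined by $\bar c$. By Remark~\ref{sameV} this does not change $(V,\partial)$. Formula \eqref{action}, applied to $\bar c$, gives natural actions $a_Y$ of $L$ such that
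\[
\rho_{X,Y}=(\id_X\ot a_Y)(\delta_X\ot\id_Y).
\]
The remaining hexagon axiom for $c'$ is
\begin{equation}\label{hexagon}
\rho_{X,Y\ot Z}=(c_{X,Y}^{-1}\ot\id_Z)(\id_Y\ot\rho_{X,Z})(c_{X,Y}\ot\id_Z)(\rho_{X,Y}\ot\id_Z).
\end{equation}
The same formulas hold for braidings over $k[h]$.

\begin{proposition}\label{tangent}
Every tangent vector to $\Br(\C)$ at $c$ has the form $c\circ(\id+h\,t^r)$.
\end{proposition}

\begin{proof}
Let $\rho=\id+ht$. Then $a_Y=\varepsilon\ot\id_Y+h\,b_Y$. As $a_Y$ is an action, $b_Y$ vanishes on $\one\ot Y$ and on $(L^+)^2\ot Y$. So it descends to $e_Y:V\ot Y\to Y$, and $t_{X,Y}=(\id_X\ot e_Y)(\partial_X\ot\id_Y)$. By Lemma~\ref{key}(i), the coefficient of $h$ in \eqref{hexagon} is \eqref{Leibniz} composed with $\partial_X$. Since $\partial$ has support $V$, equation \eqref{Leibniz} holds, and Lemma~\ref{e} applies.
\end{proof}

\begin{proposition}\label{agree}
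If $c'$ agrees with $c$ on all pairs of simple objects, then $c'=c^r$ for some $r$.
\end{proposition}

\begin{proof}
By naturality and the hexagon axioms, $c'=c$ on $\C_s\times\C_s$. Suppose that $Y$ is an object with $\rho_{X,Y}=\id$ for all $X\in\C_s$. Then $L_{\C_s}^+$ annihilates $Y$, so $a_Y$ factors through $\Lambda(V)$ by Proposition~\ref{Qs}. This applies to simple $Y$, on which the nilpotent ideal $\Lambda(V)^+$ acts by zero. Hence $c'=c$ on $\C\times\C_s$. The same argument for the reverse braidings gives $c'=c$ on $\C_s\times\C$.

It follows that $a_Y$ factors through $\Lambda(V)$ for every $Y$. By \eqref{hexagon} and Lemma~\ref{key}(i), the action on $Y\ot Z$ is the tensor product of the actions on $Y$ and $Z$. As $V$ is primitive, the restriction of $a$ to $V$ satisfies \eqref{Leibniz}, so it equals some $e^r$.

Now consider the action associated with $c^r$. The term $(t^r)^n$ of the exponential involves only the degree $n$ component of the coaction $X\to X\ot\Lambda(V)$. So this action also restricts to $e^r$ on $V$. Since $V$ generates $\Lambda(V)$, the two actions coincide and $c'=c^r$.
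\end{proof}

We can now prove Theorem~\ref{Thm1}. Let $n=\dim\Hom(V\ot V,\one)$. By Remark~\ref{sameV}, all braidings $c^r$ have the same object $V$. So by Proposition~\ref{tangent} the tangent space to $\Br(\C)$ at each $c^r$ has dimension $n$. The local ring of $\Br(\C)$ at $c^r$ surjects onto a regular local ring of dimension $n$ by Proposition~\ref{exp}. It is therefore regular, and the surjection is an isomorphism. Thus the embedding of Proposition~\ref{exp} is open as well as closed, and its image is a connected component. There are finitely many components because $\Br(\C)$ has finite type. Their description in terms of simple objects follows from Propositions~\ref{exp} and~\ref{agree}.

\section{Equivalence classes of braidings (Proof of Theorem~\ref{Thm2})}\label{Equiv}

\subsection{The alternating form of a braiding}
Let $c$ be a braiding of $\C$. Let $\B$ be the tensor subcategory of objects whose composition factors are transparent, so that $\B_s=\T$. Let $I$ be the injective hull of $\one$ in $\B$, with socle series $\one=I_0\subset I_1\subset\cdots$. Putting $E=I_1$, we obtain the extension from the introduction:
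\[
0\to\one\xrightarrow{\;i\;}E\xrightarrow{\;p\;}U\to0.
\]
By Theorem~\ref{Thm1} and Proposition~\ref{exp}, $\T$, $\B$ and $E$ depend only on the component of $c$. The next lemma can also be deduced from \cite{EG08}.

\begin{lemma}\label{generate}
The object $U$ is odd, and $\B$ is generated by $\T$ and $E$.
\end{lemma}

\begin{proof}
Let $\partial^\B_X:X\to X\ot W$ be the universal derivation of $\B$, and put $d=\FP(W)$. By Theorem~\ref{Thm3} and \eqref{CN}, the kernel of $\partial^\B_X$ is the socle of $X$. So $\partial^\B$ induces monomorphisms $I_{j+1}/I_j\to(I_j/I_{j-1})\ot W$, where $I_{-1}=0$. Iterating, we embed $I_j/I_{j-1}$ in $W^{\ot j}$. The image is invariant under the symmetric group, since $\Lambda(W^*)$ is commutative. Hence $\FP(I_j/I_{j-1})\le\binom dj$, and $\FP(I)\le2^d$.

The injective hull of a simple object $T$ of $\B$ is a summand of $T\ot I$. So Theorem~\ref{Thm3} gives
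\[
2^d\,\FP(\T)=\FP(\B)\le\FP(\T)\,\FP(I).
\]
Thus all the inequalities are equalities, and $\partial^\B_E$ induces an isomorphism $U\cong W$. By \eqref{CN}, no proper tensor subcategory of $\B$ contains both $\T$ and $E$.
\end{proof}

Since $\partial$ vanishes on $\one$ and on $U$, we have $\partial_E=(i\ot\iota)\,p$ for a morphism $\iota:U\to V$. Put $S=\iota(U)$. By Remark~\ref{sameV}, $\iota$ and $S$ depend only on the component of $c$.

Consider the actions \eqref{action} with $c'=c$. The ideal $L^+$ annihilates the transparent objects $\one$ and $U$. So its action on $E$ is given by a pairing $\psi:V\ot U\to\one$, that is,
\begin{equation}\label{psi}
c_{E,X}\,c_{X,E}=\id+(\id_X\ot i\psi)(\partial_X\ot p),\qquad X\in\C.
\end{equation}
Let $N\subset V$ be the largest subobject with $\psi(N\ot U)=0$.

\begin{lemma}\label{radical}
One has $N\subset S$.
\end{lemma}

\begin{proof}
By \eqref{psi} and Lemma~\ref{generate}, $\B'=\C_N$. In particular, $\B$ centralizes $\C_s$. Conversely, $(\C_s)'\subset\B$ by Lemma~\ref{simple}. So $\B=(\C_s)'$, and \eqref{double} gives
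\[
\C_N=\C_s\vee\Zs(\C)\subset\C_s\vee\B.
\]
The last category is generated by $\C_s$ and $E$, and $\partial_E$ takes values in $E\ot S$. Theorem~\ref{Thm3} now gives $N\subset S$.
\end{proof}

Call a form $b:M\ot M\to\one$ on an odd object \emph{alternating} if $b\circ c_{M,M}=b$. On the underlying vector space this is the usual notion. Let $\Alt(M)$ be the space of such forms.

\begin{lemma}\label{forms}
Two forms in $\Alt(M)$ are congruent if and only if their radicals are isomorphic. In particular, the connected group $\Aut(M)$ has finitely many orbits on $\Alt(M)$.
\end{lemma}

\begin{proof}
Write $M=\bigoplus_T M_T\ot T$, where $T$ runs over simple objects, so that $\Aut(M)=\prod_T GL(M_T)$. An alternating form amounts to a pairing between $M_T$ and $M_{T^*}$ for each pair $T\not\cong T^*$, together with a form on $M_T$ for each self-dual $T$. The latter is symmetric or skew-symmetric, depending only on $T$. All these data are classified by their ranks.
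\end{proof}

Define $\omega_c=\psi\circ(\iota\ot\id_U)$. By \eqref{psi},
\begin{equation}\label{omega}
c_{E,E}^2=\id+(i\ot i)\,\omega_c\,(p\ot p).
\end{equation}
Since $c_{E,E}$ commutes with its square, $\omega_c$ is alternating. Its radical is $\iota^{-1}(N)$. So $\omega_c$ descends to a form $\bar\omega_c\in\Alt(S)$, whose radical is $N$ by Lemma~\ref{radical}.

From \eqref{tr} we get $t^r_{E,E}=(i\ot i)\,r\,(\iota p\ot\iota p)$. Substituting $c^r_{E,E}=c_{E,E}(\id+t^r_{E,E})$ in \eqref{omega} gives
\begin{equation}\label{shift}
\bar\omega_{c^r}=\bar\omega_c+(r+r\circ c_{V,V})|_{S\ot S}.
\end{equation}

\subsection{Infinitesimal autoequivalences}
Identify the tangent space to $\Br(\C)$ at $c$ with $\Hom(V\ot V,\one)$, as in Proposition~\ref{tangent}.

\begin{proposition}\label{orbit}
If $r+r\circ c_{V,V}$ vanishes on $N\ot N$, then $r$ is tangent to the $\G^\circ$-orbit of $c$.
\end{proposition}

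\begin{proof}
We construct two kinds of vectors tangent to the orbit.

(1) \emph{The forms $s-s\circ c_{V,V}$, for arbitrary $s:V\ot V\to\one$.} The maps $\id+h\,t^s_{X,Y}$ define a monoidal structure on the identity functor. Indeed, both sides of the associativity condition equal $\id+h(t_{12}+t_{13}+t_{23})$. By Lemma~\ref{key}, $c_{X,Y}^{-1}\,t^s_{Y,X}\,c_{X,Y}=t^{s\circ c_{V,V}}_{X,Y}$. So this autoequivalence moves $c$ in the direction $\pm(s-s\circ c_{V,V})$.

(2) \emph{The forms vanishing on $N\ot V$.} The pairing $\psi$ embeds $V/N$ in the semisimple object $U^*$. So such a form can be written as $s=\psi\circ(\id_V\ot f)$ with $f:V\to U$. Let $F(X)$ be the fiber product of
\[
\id_X\ot p:X\ot E\to X\ot U\quad\text{and}\quad(\id_X\ot f)\,\partial_X:X\to X\ot U,
\]
with projections $u:F(X)\to X\ot E$ and $v:F(X)\to X$. It is an extension of $X$ by $X$. We make it a flat $k[h]$-module by setting $vh=0$ and $uh=(\id_X\ot i)\,v$. Then $F:\C\to\C_{k[h]}$ is exact and reduces to the identity modulo $h$.

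Define $J_{X,Y}:F(X)\ot F(Y)\to F(X\ot Y)$ by
\[
vJ_{X,Y}=v\ot v,\qquad uJ_{X,Y}=(\id_X\ot c_{E,Y})(u\ot v)+v\ot u.
\]
This is a map to the fiber product because $\partial$ is a derivation. It is $k[h]$-bilinear. The induced map on $F(X)\ot_{k[h]}F(Y)$ is the identity modulo $h$, hence an isomorphism. The hexagon axiom for $c_{E,Y\ot Z}$ shows that $J$ is associative. By Section~\ref{families}, $(F,J)$ defines an element of the Lie algebra of $\G$.

It remains to compare $J_{Y,X}\,c_{F(X),F(Y)}$ with $F(c_{X,Y})\,J_{X,Y}$. Their composites with $v$ agree. Their composites with $u$ are, respectively,
\begin{gather*}
c_{X\ot E,Y}(u\ot v)+(\id_Y\ot c_{E,X}c_{X,E})(c_{X,Y}\ot\id_E)(v\ot u),\\
c_{X\ot E,Y}(u\ot v)+(c_{X,Y}\ot\id_E)(v\ot u).
\end{gather*}
By \eqref{psi}, the relation $(\id\ot p)u=(\id\ot f)\partial\,v$, and Lemma~\ref{key}(i), the difference is
\[
(\id_{Y\ot X}\ot i)\,c_{X,Y}\,t^s_{X,Y}\,(v\ot v).
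\]
Therefore
\[
J_{Y,X}\,c_{F(X),F(Y)}=\bigl(F(c_{X,Y})+h\,F(c_{X,Y}\,t^s_{X,Y})\bigr)J_{X,Y},
\]
and $(F,J)$ moves $c$ in the direction $\pm s$.

Now write $V=N\oplus N'$. Modulo vectors of type (1), $r$ equals $\frac12(r+r\circ c_{V,V})$. By hypothesis, this is the sum of a form supported on $N'\ot V$ and a form supported on $N\ot N'$. Modulo type (1), the second summand can be replaced by a form supported on $N'\ot N$. The result is of type (2).
\end{proof}

\subsection{Proof of Theorem~\ref{Thm2}}
Let $\mathbb A$ be a component of $\Br(\C)$. It is stable under $\G^\circ$. By \eqref{shift} and the semisimplicity of $V$, the map
\[
\Phi:\mathbb A\to\Alt(S),\qquad c\mapsto\bar\omega_c,
\]
is affine and surjective. Hence, for each $\Aut(S)$-orbit $\mathcal O\subset\Alt(S)$, the variety $\Phi^{-1}(\mathcal O)$ is smooth and connected. The radical of $\omega_c$ is isomorphic to the direct sum of $\ker\iota$ and the radical of $\bar\omega_c$. So, by Lemma~\ref{forms}, braidings $c,c'\in\mathbb A$ lie in the same $\Phi^{-1}(\mathcal O)$ if and only if $\omega_c$ and $\omega_{c'}$ are congruent.

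An element $g\in\G^\circ$ is a braided equivalence $(\C,c)\to(\C,gc)$ fixing the isomorphism classes of simple objects. It takes $E$ to an object isomorphic to $E$. By \eqref{omega}, the forms $\omega_c$ and $\omega_{gc}$ have isomorphic radicals. Thus $\Phi^{-1}(\mathcal O)$ is $\G^\circ$-stable.

Let $c\in\Phi^{-1}(\mathcal O)$. The tangent vectors to $\mathcal O$ at $\bar\omega_c$ are the forms $\bar\omega_c\circ(f\ot\id+\id\ot f)$ with $f:S\to S$. They vanish on $N\ot N$, since $N$ is the radical of $\bar\omega_c$. By \eqref{shift} and Proposition~\ref{orbit}, every vector tangent to $\Phi^{-1}(\mathcal O)$ at $c$ is tangent to the orbit of $c$. So all $\G^\circ$-orbits in $\Phi^{-1}(\mathcal O)$ are open, and by connectedness there is only one.

There are finitely many components $\mathbb A$, and finitely many orbits $\mathcal O$ for each of them. Theorem~\ref{Thm2} follows.

\section{Applications and examples}\label{Appl}

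\begin{corollary}\label{finite}
Let $\C$ be a braided tensor category. Suppose that $\Zs(\C)$ is Tannakian, or that $\FP(\C)/4$ is not an algebraic integer. Then $\C$ is generated by its simple objects, and $\Br(\C)$ is finite and reduced.
\end{corollary}

\begin{proof}
If $V\ne0$, then $\T$ contains an odd object. So $\Zs(\C)$ is not Tannakian and $\FP(\T)$ is an even integer. Moreover, $\FP(\C)=2^{\FP(V)}\FP(\C_s)$ is then divisible by $4$, because $\T\subset\C_s$. Hence $V=0$ and $\C=\C_s$. By Theorem~\ref{Thm3}, the object $V$ then vanishes for every braiding of $\C$, and Theorem~\ref{Thm1} applies.
\end{proof}

For factorizable pivotal categories, the first assertion also follows from the existence of a simple projective object, proved by Gainutdinov and Runkel \cite{GR20}.

An \emph{infinitesimal $R$-matrix} of a quasitriangular Hopf algebra $(H,\mathcal R)$ is an element $\chi\in H\ot H$ such that $\mathcal R(1\ot1+h\chi)$ is an $R$-matrix over $k[h]$ \cite{ABSW23}.

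\begin{corollary}\label{Hopf}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item[(i)] The $R$-matrices of $H$ form a finite disjoint union of affine spaces. They give rise to finitely many braided categories $\Rep(H,\mathcal R)$ up to equivalence.
\item[(ii)] Every infinitesimal $R$-matrix $\chi$ of $(H,\mathcal R)$ is nilpotent, and $\mathcal R\exp(\hbar\chi)$ is an $R$-matrix over the polynomial ring in $\hbar$.
\item[(iii)] If $H$ has a factorizable $R$-matrix, or if $4\nmid\dim H$, then $H$ has finitely many $R$-matrices, and all its infinitesimal $R$-matrices vanish.
\item[(iv)] If $H$ is co-quasitriangular, then the index of its Hopf coradical, i.e., of the Hopf subalgebra generated by the coradical \cite{AC13}, is a power of $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\C=\Rep(H)$, part (i) follows from Theorems~\ref{Thm1} and~\ref{Thm2}, part (ii) from Propositions~\ref{tangent} and~\ref{exp}, and part (iii) from Corollary~\ref{finite}. Part (iv) is Theorem~\ref{Thm3} for $\C=\Corep(H)$.
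\end{proof}

\begin{corollary}
The tensor subcategories of a braided tensor category $\C$ are parameterized by a finite disjoint union of products of Grassmannians. If $\FP(\C)/4$ is not an algebraic integer, then there are finitely many of them, and each is closed under extensions.
\end{corollary}

\begin{proof}
The closure $\widehat\D$ of a tensor subcategory $\D$ under extensions is a tensor subcategory. It is determined by its simple objects, so there are finitely many possibilities for it. By Theorem~\ref{Thm3}, the subcategories with given $\widehat\D$ correspond to subobjects of a semisimple object. Under the last hypothesis this object is zero, by Corollary~\ref{finite} applied to $\widehat\D$.
\end{proof}

\begin{example}
Let $E(n)$, $n\ge1$, be the bosonization by $\mathbb Z/2\mathbb Z$ of the exterior algebra on $n$ generators, and let $\C=\Corep(E(n))$. By Theorem~\ref{Thm3}, for any braiding $V$ is a sum of $n$ copies of the non-trivial invertible object, which must therefore be odd and transparent. So $\Br(\C)$ has one component, the space of $n\times n$ matrices, as found in \cite{PvO99}. Here $\B=\C$ and $S=V$. Theorem~\ref{Thm2} gives $\lfloor n/2\rfloor+1$ classes of braidings, distinguished by the rank of $\omega_c$, in agreement with \cite{BN17}. The case $n=1$ shows that the number $4$ in Corollary~\ref{Hopf}(iii) cannot be replaced by $8$.
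\end{example}

\begin{remark}
Theorem~\ref{Thm1} needs both of our standing assumptions. In characteristic $p$, the scheme of braidings on $\mathbb Z/p\mathbb Z$-graded vector spaces is $\mu_p$, which is not reduced. For the enveloping algebra of a simple Lie algebra, with $\mathcal R=1\ot1$, the Casimir tensor is an infinitesimal $R$-matrix. It is not the linear term of an $R$-matrix, because it violates the classical Yang--Baxter equation.
\end{remark}

\end{document}
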